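\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\boxtimes$\par\medskip}
\begin{document}

\title{Inhomogeneous Diophantine approximation on curves without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

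\begin{abstract}
We study the divergence part of the Hausdorff measure theory of inhomogeneous dual approximation on smooth non-degenerate curves in $\RR^n$. We show that the approximation function $\psi$ need not be monotonic when the exponent $s$ of the measure is less than $n/(n+1)$. The same holds for all $s$ if $\psi(q)\le q^{-v}$ for some $v>n+\frac1{4n}$. The main tool is a quantitative non-divergence estimate for integer values of the parameter.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $I\subset\RR$ be an interval, and consider maps $\vf=(f_1,\dots,f_n):I\to\RR^n$ and $\lambda:I\to\RR$. Given any function $\psi:\NN\to[0,\infty)$, write $A_n(\psi,\lambda)$ for the set of $x\in I$ at which
\begin{equation}\label{main}
\|\va\cdot\vf(x)+\lambda(x)\|<\psi(|\va|)
\end{equation}
has infinitely many solutions $\va\in\ZZ^n\setminus\{0\}$. Here $\|\cdot\|$ is the distance to $\ZZ$ and $|\va|$ is the maximum norm. We always assume the non-degeneracy condition
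\begin{equation}\label{wr}
w(f_1',\dots,f_n')(x):=\det\big(f_i^{(j)}(x)\big)_{1\le i,j\le n}\ne0\qquad(x\in I).
\end{equation}
Let $\HHH^s$ denote $s$-dimensional Hausdorff measure. For $\vf\in C^{(n)}$, $\lambda\in C^{(2)}$, $0<s\le1$ and \emph{decreasing} $\psi$, Badziahin \cite[Theorem~1]{Bad} proved that
\begin{equation}\label{div}
\sum_{q=1}^\infty q^n\Big(\frac{\psi(q)}q\Big)^s=\infty\qquad\Longrightarrow\qquad\HHH^s(A_n(\psi,\lambda))=\HHH^s(I).
\end{equation}
This followed the homogeneous results of \cite{DD,BBKM,BDV}, and was extended to manifolds by Badziahin, Beresnevich and Velani \cite{BBV}. For matching upper bounds on planar curves see \cite{Baker,Bad,Huang,BHH}.

For independent variables, monotonicity can be dropped from the Khintchine--Groshev theorem when $n\ge2$ \cite{BV}; see \cite{AR} for inhomogeneous results. On curves it has been removed from the homogeneous convergence theorem for Lebesgue measure \cite{Ber,BD}. The problem of removing it from (\ref{div}) is raised in \cite[\S1.3]{BBV}, where it is described as out of reach. We solve this problem for smooth curves in a large range of the parameters.

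\subsection{Main results and corollaries}

\noindent\textbf{Hausdorff measure.} Our main result is the following.

\begin{theorem}\label{th1}
Let $\vf$ and $\lambda$ be $C^\infty$ and assume (\ref{wr}). Let $\psi:\NN\to[0,\infty)$ be arbitrary, let $0<s<1$ and let $\sigma>n+1-n/s$. Then
$$
\HHH^s(A_n(\psi,\lambda))=\infty\qquad\mbox{if}\qquad\sum_{q=1}^\infty\min\Big\{q^n\Big(\frac{\psi(q)}q\Big)^s,\ q^{-\sigma}\Big\}=\infty .
$$
\end{theorem}

The value $\sigma=1$ is always allowed. By dyadic condensation it recovers (\ref{div}) for decreasing $\psi$, smooth $\vf,\lambda$ and $s<1$. For general $\psi$ put
$$
\tau_\psi:=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
$$

\begin{corl}\label{c1}
Let $\vf$ and $\lambda$ be as in Theorem~\ref{th1}. Then (\ref{div}) holds with no monotonicity assumption in each of the following cases:
\begin{itemize}
\item[\rm(i)] $0<s<\frac n{n+1}$ and $\psi$ is arbitrary;
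\item[\rm(ii)] $0<s\le1$ and $\tau_\psi>n+\frac1{4n}$.
\end{itemize}
\end{corl}

For (i), take $\sigma=0$. In (ii) divergence forces $s<1$. Choose $v$ with $n+\frac1{4n}<v<\tau_\psi$ and take $\sigma=s(v+1)-n$. The minimum in Theorem~\ref{th1} is then eventually its first entry, and $\sigma$ is allowed because $s(v+1)+n/s\ge2\sqrt{n(v+1)}>2n+1$.

One may also restrict the heights $|\va|$ to an arbitrary set.

\begin{corl}\label{c2}
Let $\vf$ and $\lambda$ be as in Theorem~\ref{th1}. Let $\mathcal Q\subset\NN$ be infinite and let $\nu=\inf\{z:\sum_{q\in\mathcal Q}q^{-z}<\infty\}$. Put $\psi(q)=q^{-v}$ on $\mathcal Q$ and $\psi(q)=0$ elsewhere. Then
$$
\dim A_n(\psi,\lambda)\ge\frac{n+\nu}{v+1}\qquad\mbox{whenever}\qquad v\ge n+\frac{\nu(1-\nu)}n .
$$
\end{corl}

Indeed, if $s<(n+\nu)/(v+1)$ then $n+1-n/s<\nu$, and any $\sigma$ between these two numbers will do.

\bigskip

\noindent\textbf{Multivariable functions.} Define $A_n(\Psi,\lambda)$ by putting $\Psi(\va)$ on the right of (\ref{main}). For smaller $s$ we can allow any $\Psi$; compare Rynne's theorem \cite{Rynne} for independent variables.

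\begin{theorem}\label{th2}
Let $\vf$ and $\lambda$ be as in Theorem~\ref{th1}, let $\Psi:\ZZ^n\setminus\{0\}\to[0,1]$ be arbitrary and let $0<s\le\frac1{n+1}$. Then
$$
\dim A_n(\Psi,\lambda)\ge s\qquad\mbox{if}\qquad\sum_{\va\ne0}|\va|\Big(\frac{\Psi(\va)}{|\va|}\Big)^s=\infty .
$$
\end{theorem}

We do not obtain (\ref{div}) in full. It remains open for general $\psi$ when both $s\ge\frac n{n+1}$ and $\tau_\psi\le n+\frac1{4n}$, and this includes the case of Lebesgue measure. We also require more smoothness than \cite{Bad}.

The difficulty is that zeros of functions $a_0+\va\cdot\vf+\lambda$ of different heights might nearly coincide. The estimates of Kleinbock and Margulis \cite{KM} exclude this outside a set of small Lebesgue measure. However, the zeros of one given height are so sparse that all of them could lie in that set. We therefore prove a version of quantitative non-divergence that counts integer points (Proposition~\ref{qnd}). It combines the marked points of \cite{KM}, applied over a field of rational functions, with auxiliary polynomials on short ranges in the tradition of Thue, Siegel and Bombieri--Pila \cite{BP}.

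\section{Hausdorff measure: Proof of Theorem~\ref{th1}}

\subsection{Auxiliary lemmas}

Put $m=n+1$, $f_0=1$ and $\gamma=(f_0,\dots,f_n)$. Coordinates in $\RR^m$ are numbered from $0$ to $n$. We write $|\cdot|$ for the maximum norm, also on exterior powers, and for Lebesgue measure.

We are free to replace $I$ by a subinterval. The Wronskian $w(f_1',\dots,f_{n-1}')$ cannot vanish identically on an interval, since these functions would then be linearly dependent on a smaller one, contrary to (\ref{wr}). So we may assume that $I$ is compact, that $\vf$ and $\lambda$ are smooth near $I$, and that neither $f_1'$ nor $w(f_1',\dots,f_{n-1}')$ vanishes on $I$. Fix $C_0\ge2$ such that $|\va\cdot\vf'+\lambda'|\le C_0|\va|$ on $I$ for all integer $\va\ne0$.

Let $U_k$ be the set of $x\in I$ at which (\ref{main}) has a solution with $|\va|\ge k$. Thus $A_n(\psi,\lambda)=\bigcap_kU_k$. The next lemma is a form of the usual Cantor construction and holds for arbitrary sets $U_k$.

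\begin{lemma}\label{mass}
Let $0<s<1$ and $C>0$. Suppose that for every interval $J\subset I$ and all $k,W\in\NN$ there is a measure $\mu_J$ of mass $|J|$, supported in $J\cap U_k$, whose density is a step function and which satisfies
$$
\mu_J(B)\le C\big(|B|+W^{-1}|B|^s\big)\qquad\mbox{for all intervals }B .
$$
Then $\HHH^s(\bigcap_kU_k)=\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $\nu_0$ be Lebesgue measure on $I$. Suppose that the density of $\nu_{k-1}$ is a step function bounded by $M$. Cut its support into intervals $J$ of length at most $h$ on which the density is a constant $c_J$, and put $\nu_k=\sum c_J\mu_J$. An interval $B$ meets at most two of the $J$ without containing them. Hence
$$
\nu_k(B)\le\nu_{k-1}(B)+2MC(h^{1-s}+W^{-1})|B|^s\le\nu_{k-1}(B)+2^{-k}\delta|B|^s
$$
for suitable $h$ and $W$. A weak limit $\nu$ of the $\nu_k$ has mass $|I|$, is supported in $\bigcap U_k$, and satisfies $\nu(B)\le|B|+\delta|B|^s\le2\delta|B|^s$ for short open intervals $B$. So $\HHH^s(\bigcap U_k)\ge|I|/(2\delta)$.
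\end{proof}

For $q\in\NN$ and $u=(u_0,\dots,u_{n-1})\in\RR^n$ put
$$
G_u(x)=(u,q)\cdot\gamma(x)+\lambda(x).
$$
Let $c_0=\frac18\min_I|f_1'|$. We call a pair $(u,\alpha)\in\ZZ^n\times I$, and also the point $\alpha$, \emph{$q$-resonant} if
$$
|u_1|,\dots,|u_{n-1}|\le q,\qquad G_u(\alpha)=0,\qquad|G_u'(\alpha)|\ge c_0q .
$$
Then $\va=(u_1,\dots,u_{n-1},q)$ has $|\va|=q$. The following lemma is the ubiquity argument of \cite{BBKM,Bad} with one coefficient held fixed.

\begin{lemma}\label{ubi}
After shrinking $I$, there are $c_1>0$ and $q^{-n}$-separated sets $\RRR_q^*$ of $q$-resonant points such that $\#(\RRR_q^*\cap J)\ge c_1q^n|J|$ for every interval $J\subset I$ and all $q\ge q_0(J)$.
\end{lemma}

\begin{proof}
We apply \cite[Theorem~2.1]{BBKM}, in the form of \cite[Lemma~2]{Bad}, to $(f_1,\dots,f_{n-1})$; for $n=2$ the statement is elementary. After shrinking $I$, it gives $\delta>0$ with the following property. For every $J$ and all large $Q$, the points $x\in J$ for which the norm
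$$
\max\Big\{Q^{n-1}\Big|\sum_{i<n}u_if_i(x)\Big|,\ \frac{|u_1|}Q,\dots,\frac{|u_{n-1}|}Q\Big\}
$$
is at least $\delta$ on $\ZZ^n\setminus\{0\}$ form a set of measure at least $|J|/2$. For such $x$, Minkowski's second theorem shows that every point of $\RR^n$ is within $O(1)$ of $\ZZ^n$ in this norm.

Choose $u^*\in\RR^n$ with $u_1^*=\pm q/2$, $u_i^*=0$ for $i\ge2$ and $G_{u^*}(x)=0$. For one of the signs, $|G_{u^*}'(x)|\ge4c_0q-O(1)$. Take $Q=cq$ with a small constant $c$. A nearest integer point $u$ has $|u_i|\le q$ for $i\ge1$, $|G_u(x)|\ll q^{1-n}$ and $|G_u'(x)|\ge2c_0q$. Since $|G_u''|\ll q$, there is a $q$-resonant point within $O(q^{-n})$ of $x$, unless $x$ is that close to an end of $J$. Hence any maximal $q^{-n}$-separated set of $q$-resonant points will do.
\end{proof}

\subsection{Reduction of Theorem~\ref{th1} to a spacing statement}

Fix $0<\epsilon<\frac12$. Let $N_q(\alpha)$ be the number of $P\in\ZZ^m$ with
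\begin{equation}\label{P}
|P\cdot\gamma(\alpha)|\le q^{-n-\epsilon},\qquad|P_1|,\dots,|P_n|\le2q .
\end{equation}

\begin{prop}\label{key}
There is a constant $C_1$ with the following property. For every $K\ge1$, every interval $J\subset I$ and all sufficiently large $q$, at most $C_1K^{-1}q^n|J|$ of the $q$-resonant pairs $(u,\alpha)$ satisfy $\alpha\in J$ and $N_q(\alpha)>K$.
\end{prop}

The proof is given in \S\ref{keyproof}. We first deduce Theorem~\ref{th1}. We may assume $\sigma\ge0$, since replacing a negative $\sigma$ by $0$ preserves divergence. Choose $\epsilon$ so small that
\begin{equation}\label{eps}
s(m+\epsilon-\sigma)<n .
\end{equation}
Fix $K\ge\max\{1,2C_1/c_1\}$ and let $\RRR_q=\{\alpha\in\RRR^*_q:N_q(\alpha)\le K\}$. Then
\begin{equation}\label{many}
\#(\RRR_q\cap J)\ge\tfrac12c_1q^n|J|\qquad\mbox{for all }q\mbox{ large in terms of }J.
\end{equation}
Moreover, for every interval $B$ and every $Q\ge1$,
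\begin{equation}\label{few}
\#\{(q,\alpha):q\le Q,\ \alpha\in\RRR_q\cap B\}\ll1+Q^{m+\epsilon}|B| .
\end{equation}
It is enough to check this when $|B|\le Q^{-m-\epsilon}/C_0$. Then each $q$ occurs at most once. Take the largest $q$ that occurs, with resonant pair $(u,\alpha)$. If $q'$ occurs with resonant pair $(u',\alpha')$, then $P=(u,q)-(u',q')$ has $|P\cdot\gamma(\alpha)|\le C_0q|\alpha-\alpha'|$, and so satisfies (\ref{P}). Thus at most $K$ values $q'$ occur.

Start with the numbers $\min\{q^n(\psi(q)/(2C_0q))^s,q^{-\sigma}\}$. In each dyadic block where their sum exceeds $1$, divide them by that sum. We obtain weights $w_q$ with
$$
w_q\le q^{-\sigma},\qquad\sum_{2^i\le q<2^{i+1}}w_q\le1,\qquad\sum_qw_q=\infty .
$$
We ignore those $q$ for which $w_q=0$, and put $r_q=(w_qq^{-n})^{1/s}$. Then $r_q\le\psi(q)/(2C_0q)$, so all points of $I$ within $r_q$ of $\RRR_q$ lie in $U_q$. By (\ref{eps}) we also have $r_q\le q^{-m-\epsilon}$.

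Let $J,k,W$ be given. Choose a large $q_1\ge k$, and then $q_2$ with $W':=\sum_{q_1\le q\le q_2}w_q\ge W$. For each $q\in[q_1,q_2]$ and each $\alpha\in\RRR_q$ in the middle half of $J$, spread the mass $r_q^s$ uniformly over $[\alpha-r_q,\alpha+r_q]$. The resulting measure $\mu$ is supported in $J\cap U_k$. By (\ref{many}) its mass is $\gg W'|J|$.

Let $B$ be an interval of length $b$. We split $\mu(B)$ into four parts according to $q$.

\medskip\noindent\textbf{(a) $r_q>b$.} If $2^ib<r_q\le2^{i+1}b$ then $q^{m+\epsilon}2^ib\le1$. By (\ref{few}), only $O(1)$ such intervals meet $B$. Each contributes at most $r_q^{s-1}b\le2^{i(s-1)}b^s$. The sum over $i\ge0$ is $O(b^s)$.

\medskip In the other cases $r_q\le b$, so only centres within $b$ of $B$ matter.

\medskip\noindent\textbf{(b) $b\le q^{-m-\epsilon}$.} By (\ref{few}) there are $O(1)$ centres in all. They contribute $O(b^s)$.

\medskip\noindent\textbf{(c) $b\ge q^{-n}$.} Each $q$ gives $O(q^nb)$ centres. The total contribution is $O(W'b)$.

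\medskip\noindent\textbf{(d) $q^{-m-\epsilon}<b<q^{-n}$.} Consider a dyadic block $Q\le q<2Q$. Each $q$ gives $O(1)$ centres, so the block contributes $\ll\sum r_q^s\le Q^{-n}$. By (\ref{few}) it also contributes $\ll Q^{m+\epsilon}b\cdot Q^{-n-\sigma}$. The geometric mean of these bounds with weights $1-s$ and $s$ is $Q^{s(m+\epsilon-\sigma)-n}b^s$. By (\ref{eps}) the sum over all blocks is $O(b^s)$.

\medskip Therefore $\mu(B)\ll W'b+b^s$, with a constant independent of $J,k,W$. Normalise $\mu$ to have mass $|J|$ and apply Lemma~\ref{mass}. This proves Theorem~\ref{th1}, subject to Proposition~\ref{key}.

\subsection{Non-divergence at integer points}

We use the following standard facts about polynomials in $d$ variables. The implied constants depend only on $d$ and on a bound for the degrees.
\begin{itemize}
\item[(P1)] On any cube, $\sup|h_1h_2|\gg\sup|h_1|\sup|h_2|$.
\item[(P2)] Dilating a ball by $L\ge1$ increases $\sup|h|$ by a factor $O(L^{\deg h})$.
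\item[(P3)] If $h\ne0$ has integer coefficients, then on a cube of side $L\ge1$ we have $\sup|h|\gg L^{\deg h}$, and $h$ has $O(L^{d-1})$ integer zeros there.
\end{itemize}

A function $\varphi\ge0$ on $\RR^d$ is \emph{$(C,\beta)$-good} if $|\{y\in B:\varphi(y)<\delta\sup_B\varphi\}|\le C\delta^\beta|B|$ for all balls $B$ and all $\delta>0$. A supremum of absolute values of polynomials of bounded degree is good, with $C,\beta$ depending only on $d$ and the degree \cite[Lemmas~3.1 and~3.2]{BKM}.

\begin{lemma}[{\cite[Theorem~4.1]{KM}}]\label{km}
Let $\SSS$ be a partially ordered set whose chains have at most $m$ elements, and let $B\subset\RR^d$ be a ball. For $E\in\SSS$ let $\varphi_E$ be a continuous $(C,\beta)$-good function with $\sup_B\varphi_E\ge1$. Suppose that for each $y\in\RR^d$ only finitely many $E$ have $\varphi_E(y)<1$. Let $0<\delta<1$. Then for every $y\in B$ outside a set of measure $O_{d,m}(C\delta^\beta|B|)$ there is a chain $\SSS_y$, possibly empty, such that $\delta\le\varphi_E(y)\le1$ for $E\in\SSS_y$, and $\varphi_E(y)\ge1$ for every other $E$ that is comparable with all members of $\SSS_y$.
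\end{lemma}

Let $u$ be a $d$-tuple of variables and let $\KK=\QQ(u)$. The ring $\ZZ[u]$ has unique factorisation. So an $r$-dimensional subspace $E\subset\KK^m$ has a Pl\"ucker vector $\pi_E\in\bigwedge^r\ZZ[u]^m$ whose coordinates have no common factor in $\ZZ[u]$. It is unique up to sign. We put $\pi_{\{0\}}=1$.

\begin{prop}\label{qnd}
For $d,m,A\in\NN$ and $0<\theta<1$ there is $D_1=D_1(d,m,A,\theta)$ with the following property. Let $\BBB\subset\RR^d$ be a cube of side $R\ge2$. Let $g:\RR^d\to\mathrm{SL}_m(\RR)$ be a polynomial map of degree at most $D$ whose entries are bounded by $R^A$ on $\BBB$. Let $\rho>0$, and suppose that
\begin{equation}\label{hyp}
\sup_{u\in\BBB}|g(u)\pi_E(u)|\ge\rho^{\dim E}
\end{equation}
for all non-zero subspaces $E\subset\KK^m$ with $\deg\pi_E\le D_1$. Then, for all but $O(R^{d-c})$ points $u\in\BBB\cap\ZZ^d$, every non-zero vector of $g(u)\ZZ^m$ has norm at least $\rho R^{-\theta}$. Here $c>0$ and the implied constant depend only on $d,m,A,\theta,D$.
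\end{prop}

It will be essential that $D_1$ does not depend on $D$.

\medskip
\begin{proof}
We may assume that $R$ is large. Put $D_0=mA$, $N_j=\binom{j+d}d$ and $k_j=m(N_{j+D_0}-N_j)$. Since $k_j/N_j\to0$, we can fix $j$ with $D_0k_j/N_j\le\theta/8$. Let $D_1=mj$, and define $M$ by $M^{m(j+D_0)}=R^{\theta/8}$. For a polynomial vector or multivector $\pi$ put
$$
\|\pi\|_y=\sup_{|u-y|\le M}|g(u)\pi(u)| .
$$
Let $\mathcal L$ be the lattice of vectors in $\ZZ[u]^m$ of degree at most $j$. Its rank is $N=mN_j$.

\medskip\noindent\textbf{Step 1.} \emph{For all $y\in\BBB$ outside a set of measure $O(R^{d-c})$,}
\begin{equation}\label{s1}
\|\xi\|_y\gg\rho R^{-\theta/2}\qquad\mbox{for all }\xi\in\mathcal L\setminus\{0\}.
\end{equation}

Let $\SSS$ consist of the non-zero subspaces $E\subset\KK^m$ with $\deg\pi_E\le j\dim E$, ordered by inclusion. Put $\varphi_E(y)=\rho^{-\dim E}\|\pi_E\|_y$. This is a supremum of absolute values of polynomials in $y$ of degree at most $m(D+j)$, so it is good. The finiteness condition of Lemma~\ref{km} holds because $\|\cdot\|_y$ is a norm. In view of (\ref{hyp}) we may apply that lemma to a ball of radius $O(R)$ containing $\BBB$, with $\delta=R^{-\theta/2}$.

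Let $y$ have a chain $\SSS_y$ and let $\xi\in\mathcal L\setminus\{0\}$. Let $E'$ be the largest member of $\SSS_y\cup\{\{0\}\}$ that does not contain $\xi$. Put $r=\dim E'$ and $E=E'+\KK\xi$. Then $\pi_{E'}\wedge\xi=h\pi_E$ for some non-zero $h\in\ZZ[u]$, and $\deg h+\deg\pi_E\le j(r+1)$. Hence $E\in\SSS$. Also $E$ is comparable with every member of $\SSS_y$, so $\varphi_E(y)\ge\delta$. By (P1) and (P3),
$$
\rho^r\|\xi\|_y\ge\|\pi_{E'}\|_y\|\xi\|_y\gg\|h\pi_E\|_y\gg\|\pi_E\|_y\ge\delta\rho^{r+1}.
$$
This proves (\ref{s1}).

\medskip\noindent\textbf{Step 2.} \emph{For every $y\in\BBB$ there are $\xi_1,\dots,\xi_m\in\mathcal L$, linearly independent over $\KK$, with}
\begin{equation}\label{s2}
\|\xi_1\|_y\cdots\|\xi_m\|_y\ll R^{\theta/4}.
\end{equation}

After an integer translation we may assume $|y|\le1$. Use the coefficients as coordinates on $\mathcal L\otimes\RR$. Let $T\xi$ be the part of $g\xi$ of degree at most $j$. The map $T$ is block triangular with diagonal blocks $g(0)$, so $\det T=1$. Hence $\mathcal K=T^{-1}[-1,1]^N$ has volume $2^N$.

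The coefficients of degree $i$ of $g$ are $O(R^{A-i})$. The inverse of $T$ is truncated multiplication by $g^{-1}$, which is the adjugate of $g$. So every $\xi\in\mathcal K$ has coefficients $O(R^{(m-1)A})$. It follows that the coefficients of $g\xi$ of degree $j+i$ are $O(R^{D_0-i})$ for $i\ge1$.

There are $k_j$ such coefficients with $1\le i\le D_0$. Let $\mathcal K'$ be the part of $\mathcal K$ on which all of them lie in $[-1,1]$. Parallel sections of a symmetric convex body decrease in volume away from the centre. Each of the $k_j$ conditions therefore keeps a proportion $\gg R^{-D_0}$ of the volume, and $|\mathcal K'|\gg R^{-D_0k_j}$. Since $M\le R$, every $\xi\in\mathcal K'$ has $\|\xi\|_y\ll M^{j+D_0}$. By Minkowski's second theorem, the successive minima of $\mathcal L$ for $\|\cdot\|_y$ satisfy
$$
\tau_1\cdots\tau_N\ll M^{(j+D_0)N}R^{D_0k_j}\le R^{\theta N_j/4}.
$$

An $r$-dimensional subspace of $\KK^m$ projects injectively to some $r$ coordinates, so it meets $\mathcal L$ in a group of rank at most $rN_j$. We can therefore choose $\KK$-independent $\xi_1,\dots,\xi_m$, one after another, with $\|\xi_i\|_y\le\tau_{(i-1)N_j+1}$. Then $\prod_i\|\xi_i\|_y^{N_j}\le\tau_1\cdots\tau_N$, which gives (\ref{s2}).

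\medskip\noindent\textbf{Step 3.} Let $y$ satisfy (\ref{s1}). By (P3), the polynomial $\det(\xi_1,\dots,\xi_m)$ vanishes at only $O(M^{d-1})$ integer points $u$ with $|u-y|\le M$. Let $u$ be any other integer point of this cube and let $z\in\ZZ^m\setminus\{0\}$. We can replace some $\xi_i(u)$ by $z$ so that the determinant remains a non-zero integer. Since $\det g(u)=1$,
$$
1\ll|g(u)z|\prod_{l\ne i}\|\xi_l\|_y\ll|g(u)z|\,\rho^{-1}R^{3\theta/4}.
$$
So $u$ has the required property.

Let $X$ be the number of points of $\BBB\cap\ZZ^d$ without that property. Count those within $M$ of $y$ and integrate over $y\in\BBB$. This gives $XM^d\ll R^{d-c}M^d+R^dM^{d-1}$, and the proposition follows with a smaller $c$.
\end{proof}

We now specialise to the lattices of our problem. Let $q$ be large and let
$$
q\le H\le q^{5/4},\qquad0<\eta\le\tfrac14,\qquad\ell=q^{-\eta},\qquad R=q\ell .
$$
Define $\Gamma_x\in\mathrm{SL}_m(\RR)$ by
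$$
\Gamma_xP=\big(H^nP\cdot\gamma(x),\ P_1/H,\ \dots,\ P_n/H\big).
$$
Let $\BBB\subset\RR^d$ be a cube of side $R$. Let $\alpha$ be a smooth map from $\BBB$ to a fixed small neighbourhood of $I$, whose derivatives of each order $k$ are $O_k(q^{-k})$. Put
$$
S(\pi)=\sup_{u\in\BBB}|\Gamma_{\alpha(u)}\pi(u)| .
$$
Write $\iota_x$ for contraction with the linear form $P\mapsto P\cdot\gamma(x)$. This form and the coordinates $P_1,\dots,P_n$ make up a bounded unimodular basis of the dual space. Hence, for an $r$-vector $\pi$ with $1\le r\le n$ and for $u\in\BBB$,
\begin{equation}\label{size}
|\pi(u)|\ll H^rS(\pi),\qquad|\iota_{\alpha(u)}\pi(u)|\ll H^{r-1-n}S(\pi)\le H^{-1}S(\pi).
\end{equation}

\begin{lemma}\label{spec}
Let $0<\theta<1$, $D_1=D_1(d,m,2,\theta)$ and $0<\rho\le1$. Suppose that $S(\pi_E)\ge\rho^{m-\dim E}$ whenever $1\le\dim E\le n$ and $\deg\pi_E\le D_1$. Then, for all but $o(R^d)$ points $u\in\BBB\cap\ZZ^d$, the last minimum of the lattice $\Gamma_{\alpha(u)}\ZZ^m$ satisfies $\tau_m\ll q^\theta/\rho$. For fixed $\theta$, $\eta$ and fixed constants in the derivative bounds, the estimates are uniform as $q\to\infty$.
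\end{lemma}

\begin{proof}
Replace each $f_i(\alpha(u))$ in $\Gamma_{\alpha(u)}$ by its Taylor polynomial of degree $D$ at the centre of $\BBB$, and call the result $\tilde\Gamma(u)$. The error in $f_i$ is $O(\ell^{D+1})$, which is $O(H^{-m})$ for a suitable $D=D(n,\eta)$. Then $\tilde\Gamma(u)\Gamma_{\alpha(u)}^{-1}$ is a bounded unipotent matrix.

Let $g$ be the inverse transpose of $\tilde\Gamma$. It is a polynomial map, and its entries on $\BBB$ are $O(H)$, hence at most $R^2$. Up to signs and order, $\pi_{E^\perp}$ has the same coordinates as $\pi_E$, and $g\pi_{E^\perp}$ has the same coordinates as $\tilde\Gamma\pi_E$. So (\ref{hyp}) holds with a constant multiple of $\rho$; for the whole space it is trivial. Apply Proposition~\ref{qnd}. By Mahler's theorem, the last minimum of a lattice times the first minimum of its dual is $O(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{keyproof}

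We take
$$
d=n,\qquad t=q^{\epsilon/m},\qquad H=qt,\qquad\theta=\frac{\epsilon}{4nm},
$$
so that $q^{n\theta}=t^{1/4}$. These choices fix $D_1$. Write $X\preceq Y$ if $X\ll\ell^{-C}Y$ with $C$ depending only on $n$ and $D_1$. We choose $\eta$ so small that each of the finitely many factors $\ell^{-C}$ below is at most $q^{1/10}$.

Partition $\RR^n\times\RR$ into boxes $\BBB\times L$, where $\BBB$ is a cube of side $R$ and $L$ is an interval of length $\ell$. Call a box a \emph{cell} if it contains a $q$-resonant pair $(u^*,x^*)$ with $x^*\in J$. The interval $L$ and the ranges of $u_1,\dots,u_{n-1}$ determine $u_0^*$ to within $O(R)$. So for large $q$ there are $O(\ell^{-n}|J|)$ cells. It suffices to show that each cell contains $O(R^n/K)+o(R^n)$ resonant pairs with $N_q(\alpha)>K$.

Fix a cell. For $u\in\BBB$ we have $|G_u(x^*)|\ll R$, and $|G_u'|\ge c_0q/2$ on a neighbourhood of $x^*$ of fixed size. So $G_u$ has exactly one zero $\alpha(u)$ there, and the resonant pairs of the cell have the form $(u,\alpha(u))$. The implicit function theorem, applied to $G_u/q$ in the variables $u/q$, shows that the derivatives of $\alpha$ of order $k$ are $O_k(q^{-k})$. We are thus in the setting of Lemma~\ref{spec}.

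\begin{lemma}\label{class}
Let $\pi=\pi_E$, where $1\le r=\dim E\le n$ and $\deg\pi\le D_1$. If $S(\pi)\le1$ and $q$ is large, then $r=1$ and
\begin{equation}\label{lin}
\pi(u)=(ku_0+p_0,\ \dots,\ ku_{n-1}+p_{n-1},\ p_n)
\end{equation}
with integers $k,p_0,\dots,p_n$ such that $q/2\le|p_n|\le H$. In particular $S(\pi)\ge1/(2t)$.
\end{lemma}

\begin{proof}
The idea is to extend the bounds (\ref{size}) to parameters $u$ for which $G_u$ has $n$ zeros, and then to use all of these zeros at once.

Let $u^c$ be the centre of $\BBB$. Let $I_0$ be the interval of length $c\ell$ centred at $\alpha(u^c)$, where the constant $c$ is so small that $|G_{u^c}|\le R/4$ on $I_0$. For $x\in I_0$, the hyperplane $\Pi_x=\{u:G_u(x)=0\}$ contains a point at distance at least $R/4$ from the complement of $\BBB$. On $\Pi_x\cap\BBB$ we have $\alpha(u)=x$. Apply (\ref{size}) and (P2), in $\RR^n$ and in $\Pi_x$. For $|u|\preceq q$ this gives
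\begin{equation}\label{ext}
|\pi(u)|\preceq H^r,\qquad|\iota_x\pi(u)|\preceq H^{-1}\quad\mbox{for every zero }x\in I_0\mbox{ of }G_u .
\end{equation}

Call points of $I_0$ \emph{well spaced} if their mutual distances are $\succeq1$. For $h\in\{n,n+1\}$ the Wronskian of $f_0,\dots,f_{h-1}$ is bounded away from zero. Since $I_0$ is short, divided differences give
$$
\big|\det(f_{i-1}(x_j))_{1\le i,j\le h}\big|\asymp\prod_{i<j}|x_i-x_j|\qquad(x_1,\dots,x_h\in I_0).
$$
We draw two consequences. First, let $z_0<\dots<z_n$ divide $I_0$ into equal parts. Then
\begin{equation}\label{int1}
|\vb|\preceq\max_i|\vb\cdot\gamma(z_i)|\qquad(\vb\in\RR^m).
\end{equation}
Second, if $x_1,\dots,x_n$ are well spaced, then the forms $\gamma(x_1),\dots,\gamma(x_n)$ together with the last coordinate are a basis of the dual space whose inverse matrix is $\preceq1$. Any two of these forms include some $\gamma(x_i)$. Hence
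\begin{equation}\label{int2}
|\omega|\preceq\max_i|\iota_{x_i}\omega|\qquad\mbox{for all }\omega\in{\textstyle\bigwedge^e}\RR^m,\ e\ge2 .
\end{equation}

Next we construct a cube $\BBB'$ of side $\succeq q$ on which $|u|\preceq q$ and $G_u$ has $n$ well spaced zeros in $I_0$. A function has such zeros if, for some $X$, its derivative is $\preceq X$ and its values at the $z_i$ alternate in sign and have size $\succeq X$. Define $\vb$ by $\vb\cdot\gamma(z_i)=(-1)^i$. By (\ref{int1}) we have $1\ll|\vb|\preceq1$. So $\vb\cdot\gamma$ has $n$ well spaced zeros, and the basis just described shows that $|\vb|\preceq|b_n|$. Define $u^\circ$ by $(u^\circ,q)=q\vb/b_n$. If $|u-u^\circ|\le c'q/|b_n|$, then
$$
G_u(z_i)=\frac q{b_n}\big((-1)^i+O(c')\big)+O(1).
$$
For a small constant $c'$ these $u$ form the required cube $\BBB'$.

If $r\ge2$, then (\ref{ext}) and (\ref{int2}) give $|\pi|\preceq H^{-1}$ on $\BBB'$. This contradicts (P3). So $r=1$.

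Put $\vv(u)=(u,q)$. At a zero $x$ of $G_u$ we have $\vv\cdot\gamma(x)=-\lambda(x)=O(1)$. For $u\in\BBB'$ and such $x\in I_0$, (\ref{ext}) gives
$$
|\iota_x(\pi\wedge\vv)|=\big|(\pi\cdot\gamma(x))\vv+\lambda(x)\pi\big|\preceq H .
$$
By (\ref{ext}) and (\ref{int2}), both $\pi$ and $\pi\wedge\vv$ are $\preceq H$ on $\BBB'$. Since $H\le q^{5/4}$, (P3) shows that both have degree at most $1$. So the linear part of $\pi(u)$ is parallel to $(u,0)$ for every $u$. It therefore equals $k(u,0)$ for a fixed integer $k$. This is (\ref{lin}).

Write $\pi=k\vv+\vp'$ with $\vp'\in\ZZ^m$. Taking $u\in\Pi_x\cap\BBB$ in (\ref{size}) gives $|\vp'\cdot\gamma(x)-k\lambda(x)|\ll H^{-1}$ on $I_0$. By (\ref{int1}), $|\vp'|\preceq|k|+H^{-1}$. As $\pi\ne0$, it follows that $k\ne0$ and $|p_n|=|kq+p_n'|\ge q/2$. Finally, $|p_n|/H\le S(\pi)\le1$.
\end{proof}

We return to Proposition~\ref{key}. Let $\tau_1\le\dots\le\tau_m$ be the minima of $\Gamma_{\alpha(u)}\ZZ^m$, so that $\tau_1\cdots\tau_m\asymp1$. Every solution $P$ of (\ref{P}) at $\alpha=\alpha(u)$ satisfies
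\begin{equation}\label{short}
|\Gamma_{\alpha(u)}P|\le2/t .
\end{equation}

\medskip\noindent\textbf{Case (i):} no $\pi$ as in Lemma~\ref{class} has $S(\pi)<t^{-1/2}$. Then Lemma~\ref{spec} applies with $\rho^n=t^{-1/2}$. For all but $o(R^n)$ integer points $u\in\BBB$ we get $\tau_1\gg\tau_m^{-n}\gg t^{-3/4}$. For these $u$, (\ref{short}) forces $P=0$, so $N_q(\alpha(u))=1$.

\medskip\noindent\textbf{Case (ii):} some $\pi$ of the form (\ref{lin}) has $S(\pi)<t^{-1/2}$. By Lemma~\ref{class}, Lemma~\ref{spec} applies with $\rho^n=1/(2t)$. For all but $o(R^n)$ integer points $u\in\BBB$ we get
$$
\tau_1\tau_2\gg\tau_m^{1-n}\gg t^{-5/4}.
$$
On the other hand, $|\Gamma_{\alpha(u)}P|\,|\Gamma_{\alpha(u)}\pi(u)|\le2t^{-3/2}$. So for these $u$ every solution $P$ is parallel to $\pi(u)$. Let $e(u)$ be the greatest common divisor of the coordinates of $\pi(u)$. Then $P$ is an integer multiple of $\pi(u)/e(u)$. Comparing last coordinates gives $N_q(\alpha(u))\le9e(u)$.

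The integers $k,p_0,\dots,p_n$ have no common factor. So if $e(u)=e$, then $e$ divides $p_n$ and is prime to $k$, and $u$ lies in a single residue class modulo $e$. The number of integer points $u\in\BBB$ with $e(u)>K/9$ is therefore at most
$$
\sum_{e\mid p_n,\ e>K/9}\Big(\frac Re+1\Big)^n\ll\frac{R^n}K+H^{1/2}=\frac{R^n}K+o(R^n).
$$
Here we used $n\ge2$. This proves Proposition~\ref{key}, and with it Theorem~\ref{th1}.

\section{Multivariable functions: Proof of Theorem~\ref{th2}}

\subsection{Preliminary notes}

For each unit vector $\vb\in\RR^n$ the function $\vb\cdot\vf'$ is bounded away from zero on some interval. By compactness of the unit sphere, we may shrink $I$ and discard some of the $\va$ so that the series still diverges and $|\va\cdot\vf'+\lambda'|\asymp|\va|$ on $I$ for all remaining $\va$.

Fix such an $\va$, put $q=|\va|$, and define $\alpha(u)\in I$ by
$$
u+\va\cdot\vf(\alpha(u))+\lambda(\alpha(u))=0 .
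$$
We call the points $\alpha(u)$ with $u\in\ZZ$ the \emph{roots} of $\va$. Consecutive roots are at distance $\asymp1/q$. Fix a small $\epsilon>0$ and take $H=q$ in the definition of $\Gamma_x$.

\begin{lemma}\label{one}
For all but $o(q)$ roots $\alpha$ of $\va$, the lattice $\Gamma_\alpha\ZZ^m$ has $O(q^\epsilon)$ points in any fixed ball. The estimates are uniform in $\va$.
\end{lemma}

\begin{proof}
Take $d=1$ and $\theta=\epsilon/(2m)$, which fixes $D_1$. We use $\preceq$ as before, with $\eta$ so small that the factors $\ell^{-C}$ are at most $q^{\theta/2}$. Cut the range of $u$ into intervals $\BBB$ of length $R$, leaving a remainder of length less than $R$.

Let $1\le r=\dim E\le n$ and $\deg\pi_E\le D_1$. We claim that $S(\pi_E)\succeq1$. If $\deg\pi_E\ge r$, then (P3) and (\ref{size}) give $S(\pi_E)\gg(R/q)^r$, as claimed.

Suppose that $\deg\pi_E<r$. Choose a basis of the $\QQ[u]$-module $E\cap\QQ[u]^m$ with the least sum of degrees. Its leading coefficient vectors are linearly independent, since otherwise one degree could be lowered. The module is saturated, so the exterior product of the basis is a constant multiple of $\pi_E$. Hence the degrees add up to $\deg\pi_E$, and $E$ contains a constant vector $\vb$ with $|\vb|=1$. Contracting $\vb\wedge\pi_E=0$ gives
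$$
(\vb\cdot\gamma(x))\,\pi_E=\vb\wedge\iota_x\pi_E .
$$
Apply (\ref{int1}) on the interval $\alpha(\BBB)$. It shows that $|\vb\cdot\gamma(\alpha(u))|\succeq1$ at some point of $\BBB$, and so on a subinterval of length $\succeq q$. By (P3), $|\pi_E(u)|\gg1$ somewhere on that subinterval. The claim now follows from (\ref{size}).

Lemma~\ref{spec} with $\rho=q^{-\theta}$ gives $\tau_m\ll q^{2\theta}$ for all but $o(R)$ integers in $\BBB$. For these, the number of lattice points in a fixed ball is
$$
\ll\prod_i\max\{1,\tau_i^{-1}\}\asymp\prod_i\max\{1,\tau_i\}\ll q^{\epsilon}.
$$
Summing the exceptions over the intervals $\BBB$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

Put $r_\va=\Psi(\va)/(2C_0|\va|)$. The vectors with $r_\va<|\va|^{-(n+2)/s}$ contribute a convergent series. Split the others dyadically by $|\va|$ and by $r_\va$. For arbitrarily large $Q$ we find $r>0$ and $N\ge1$ vectors $\va$ with
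$$
Q\le|\va|<2Q,\qquad r_\va\ge r,\qquad NQr^s\ge Q^{-\epsilon}.
$$
Since $ms\le1$, these conditions survive when $r$ is replaced by $\min\{r,Q^{-m}\}$. So we assume $r\le Q^{-m}$.

Let $J\subset I$ be an interval and let $Q$ be large. For each of the $N$ vectors take the roots in the middle half of $J$ that satisfy Lemma~\ref{one}. Spread the mass $1/(NQ)$ uniformly over the $r$-neighbourhood of each of them. The resulting measure $\mu$ has mass $\gg|J|$. Every point of its support satisfies $\|\va\cdot\vf+\lambda\|<\Psi(\va)$ for some $|\va|\ge Q$.

Let $B$ be an interval of length $b$. The spacing of the roots gives $\mu(B)\ll b+1/Q$. This is $O(b)$ if $b\ge1/Q$, and it is $O(b^s)$ if $Q^{-m}\le b\le1/Q$.

Now let $b<Q^{-m}$. Fix one chosen root $\alpha$ within $r$ of $B$, belonging to $(u,\va)$. Any other such root, belonging to $(u',\va')$, gives $P=(u,\va)-(u',\va')$ with $|\Gamma_\alpha P|\ll1$. By Lemma~\ref{one} there are $O(Q^\epsilon)$ of these. Hence
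$$
\mu(B)\ll\frac{Q^\epsilon}{NQ}\min\Big\{1,\frac br\Big\}\le Q^{2\epsilon}b^s .
$$
In all cases $\mu(B)\ll b+Q^{-\epsilon}b^{s-3\epsilon}$. Lemma~\ref{mass} gives $\HHH^{s-3\epsilon}(A_n(\Psi,\lambda))=\infty$. Letting $\epsilon\to0$ proves Theorem~\ref{th2}.

\end{document}
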